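\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Ui}{U^{\imath}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}

\title{Kostant's theorem for quantum symmetric pairs}
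\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the work of Kostant, the enveloping algebra of a reductive Lie algebra is free over its center, and all of its central reductions are domains. We prove both statements for the coideal subalgebra of a quantum symmetric pair of arbitrary finite type.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a complex reductive Lie algebra. Kostant's work \cite{K} yields two basic facts about $U(\kk)$: it is a free module over its center, and its reduction modulo any central character is a domain. These facts underlie the theory of primitive ideals, and in particular the description of the annihilators of Verma modules.

If $\kk$ is the fixed subalgebra of an involution $\theta$ of a semisimple Lie algebra $\g$, then $U(\kk)$ has a quantization $\Ui$ as a coideal subalgebra of $U_q(\g)$. It was constructed by Letzter \cite{Le} and is now called an $\imath$quantum group. Examples include $U_q(\g)$ itself and the nonstandard deformation $U_q'(\mathfrak{so}_n)$. Kolb and Letzter \cite{KL} showed that the center of $\Ui$ is a polynomial ring in $\rk\kk$ variables.

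In this paper we prove both parts of Kostant's theorem for $\Ui$, for every symmetric pair. That is, $\Ui$ is free over its center, with an explicit basis of monomials, and every central reduction of $\Ui$ is a domain. The proof involves no case analysis.

To explain the approach, recall the classical argument. A central reduction of $U(\kk)$ degenerates to the ring of functions on the nilpotent cone, which is reduced and irreducible. Hence the reduction is a domain.

In our setting there is also a degeneration. It turns $\Ui$ into an algebra of $q$-commuting variables, and it turns the generators of the center into squarefree monomials in disjoint sets of variables. This gives freeness. However, the degenerate fiber is a union of coordinate subspaces, and it almost never is irreducible. So the classical argument does not apply.

We use the degeneration in a different way. We show that a zero divisor in a central reduction would produce an ideal of codimension exactly one which is stable under all derivations. We then specialize $q$ to a root of unity. There such an ideal cuts out a finite union of symplectic leaves, and the resulting parity constraint rules out codimension one.

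As a corollary, every prime ideal of the center generates a completely prime ideal of $\Ui$. We also obtain a criterion for the annihilator of a module to be centrally generated.

Several earlier results are closely related to ours. For $U_q(\g)$, Joseph and Letzter proved that the locally finite part is free over the center \cite{JL1}, and that annihilators of Verma modules are centrally generated \cite{JL2}. They rely on the adjoint action and on highest weight theory. The algebra $\Ui$ is not a Hopf algebra in general, and its highest weight theory is delicate even in small rank (see \cite{SW}). The closest work is that of Song and Zhang \cite{SZ}. They constructed a $q$-commutative degeneration of $\Ui$ and computed leading terms of central elements, in order to determine the center at roots of unity. Freeness is a short step from such a computation, and we derive the form we need by a counting argument. The main new point is the absence of zero divisors, for which their description of the Frobenius center is an essential input. To our knowledge neither statement has appeared for general symmetric pairs.

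Proving freeness in an associated graded algebra is the method of Bernstein and Lunts \cite{BL}. Aizenbud and Yacobi \cite{AY} applied it to quantum matrices, degenerating them in several steps to a $q$-commutative algebra. Our codimension one argument is a noncommutative version of Hartshorne's connectedness theorem \cite{H}, and the use of parity goes back to Kostant's proof that the nilpotent cone is normal.

\section{Preliminaries}

\subsection{Gelfand--Kirillov dimension}
Throughout, $\N=\{0,1,2,\dots\}$, and ideals are two-sided. We need three standard facts. The first two are in \cite[Chapters 3--5]{KrL}, and the third is a consequence of Goldie's theorem.

\begin{lemma}\label{gk}
Let $A$ be a finitely generated algebra over a field, and let $\fa$ be an ideal.
\begin{enumerate}
\item If $\fa$ contains a non-zero-divisor, then $\GK A/\fa\le \GK A-1$.
\item If $A$ is a finite module over a finitely generated central subalgebra $C$, then $\GK A$ is the Krull dimension of $C$.
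\item If $A$ is semiprime and noetherian, and $\fa$ has zero annihilator, then $\fa$ contains a non-zero-divisor.
\end{enumerate}
\end{lemma}

\subsection{Quantum groups}
Our conventions are those of \cite[\S2]{SZ}. Let $\g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$ and fundamental weights $\omega_i$ $(i\in\I)$. Let $P$ be the weight lattice and $P^+$ the set of dominant weights. Let $w_0$ be the longest element of the Weyl group, and put $\tau_0=-w_0$. We extend the height function $\hgt$ linearly to $P$.

Let $t=q^{1/2}$ be an indeterminate and $\F=\C(t)$. The simply connected quantum group $U=U^-U^0U^+$ is the $\F$-algebra generated by $F_i$, $K_\mu$, $E_i$ $(i\in\I,\ \mu\in P)$. Its adjoint action is given by
\[
\ad(E_i)u=E_iu-K_iuK_i^{-1}E_i,\qquad \ad(F_i)u=(F_iu-uF_i)K_i,
\]
and $\ad(K_\mu)u=K_\mu uK_{-\mu}$, where $K_i=K_{\alpha_i}$.

\begin{theorem}[\cite{JL1}]\label{jl}
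The sum of the subspaces $\ad(U)K_{-2\lambda}$, $\lambda\in P^+$, is direct. The module $\ad(U)K_{-2\lambda}$ is isomorphic to $V(\lambda)\otimes V(\lambda)^*$, where $V(\lambda)$ is the simple module of highest weight $\lambda$.
\end{theorem}

Fix a reduced word $w_0=s_{i_1}\cdots s_{i_N}$. Put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$, and let $F_{\beta_k},E_{\beta_k}$ be the corresponding root vectors. For $a\in\N^N$ write $F^a$ and $E^a$ for the ordered monomials in these vectors, and set $|a|=\sum a_k\beta_k$. The elements $F^aE^bK_\mu$ form the PBW basis of $U$. We call $(a,b)$ the exponent of such a monomial. The De Concini--Kac order compares exponents first by $\hgt|a|+\hgt|b|$ and then lexicographically. It is a translation invariant well-order.

\begin{theorem}[{\cite[\S1.7]{DK}, \cite[\S10]{DP}}]\label{dk}
The product of $F^aE^bK_\mu$ and $F^{a'}E^{b'}K_{\mu'}$ is a power of $q$ times $F^{a+a'}E^{b+b'}K_{\mu+\mu'}$, plus terms of smaller exponent. Modulo terms of smaller exponent, each $E_{\beta_k}$ commutes with each $F_{\beta_l}$, and
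\begin{align*}
F_{\beta_l}F_{\beta_k}&\equiv q^{\epsilon(\beta_k,\beta_l)}F_{\beta_k}F_{\beta_l}, &
E_{\beta_l}E_{\beta_k}&\equiv q^{\epsilon'(\beta_k,\beta_l)}E_{\beta_k}E_{\beta_l}\qquad(k<l),\\
K_\mu F_{\beta_k}&= q^{-(\mu,\beta_k)}F_{\beta_k}K_\mu, &
K_\mu E_{\beta_k}&= q^{(\mu,\beta_k)}E_{\beta_k}K_\mu .
\end{align*}
\end{theorem}

Here $\epsilon,\epsilon'\in\{\pm1\}$ are fixed by the conventions for root vectors. Their values will play no role.

\subsection{Quantum symmetric pairs}
Let $(\I=\I_\circ\cup\I_\bullet,\tau)$ be the Satake diagram of an involution $\theta$ of $\g$, and let $\kk=\g^\theta$. Let $w_\bullet$ be the longest element of the Weyl group of $\I_\bullet$. Then $\tau$ is a diagram involution which agrees with $-w_\bullet$ on the roots $\alpha_j$, $j\in\I_\bullet$, and $\theta=-w_\bullet\tau$ on $P$.

The $\imath$quantum group $\Ui\subset U$ is generated by the $K_\mu$ $(\mu\in P^\theta)$, the elements $E_j$ and $B_j=F_j$ $(j\in\I_\bullet)$, and the elements
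\[
B_i=F_i-\varsigma_i\,T_{w_\bullet}(E_{\tau i})K_i^{-1}\qquad(i\in\I_\circ).
\]
Here $T_{w_\bullet}$ is Lusztig's automorphism, and $\varsigma_i\in\pm t^{\mathbb Z}$ are the standard parameters of \cite[\S2.2]{SZ}. Let $U^{\ge}_\theta$ be the subalgebra generated by the $E_j$ $(j\in\I_\bullet)$ and the $K_\mu$ $(\mu\in P^\theta)$. For a word $J=(j_1,\dots,j_r)$ in $\I$, put $F_J=F_{j_1}\cdots F_{j_r}$ and $B_J=B_{j_1}\cdots B_{j_r}$.

\begin{theorem}[{Letzter; see \cite[\S1.5]{KL}, \cite[\S6]{Ko1}}]\label{letzter}
If $\{F_J:J\in\mathcal J\}$ is a basis of $U^-$, then $\Ui=\bigoplus_{J\in\mathcal J}B_JU^{\ge}_\theta$.
\end{theorem}

We choose the reduced word for $w_0$ so that $w_\bullet=s_{i_1}\cdots s_{i_M}$, and we put $D=N+M$. Then
\[
\dim\kk=D+\rk P^\theta .
\]

Let $Z$ be the center of $\Ui$. The diagram involution $\sigma=\tau\tau_0$ has $m=\rk\kk$ orbits on $\I$. Let $\varpi_1,\dots,\varpi_m$ be the sums of the $\omega_i$ over these orbits. They freely generate the monoid
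\[
P^+_\sigma=\{\lambda\in P^+:\tau\lambda=\tau_0\lambda\}.
\]

\begin{theorem}[{\cite{KL}, \cite[\S4]{Ko2}}]\label{kl}
For each $\lambda\in P^+_\sigma$ there is a nonzero element $d_\lambda\in Z\cap\ad(U)K_{-2\lambda}$.
\end{theorem}

These references work over an extension of $\F$, which does not affect the dimension of the intersection.

\subsection{Roots of unity}\label{roots}
Let $R_0\subset\F$ be the ring denoted $\mathcal A'$ in \cite[\S2.2]{SZ}. It is obtained from $\C[t^{\pm1}]$ by inverting $1+q$ and finitely many quantum integers. For a localization $R$ of $R_0$, the $R$-span $U_R$ of the PBW basis is a subalgebra of $U$. Put $\Ui_R=\Ui\cap U_R$.

Let $\zeta\neq1$ be a root of unity of order prime to $6$, and put $\Ui_\zeta=\Ui_{R_0}/(t-\zeta)$. A central element $g\in\Ui_\zeta$, together with a lift $\tilde g\in\Ui_{R_0}$, defines a derivation of $\Ui_\zeta$ by
\[
\delta_g(u)=\frac{[\tilde g,\tilde u]}{t-\zeta}\ \bmod (t-\zeta),
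\]
where $\tilde u$ is any lift of $u$. If $u$ is central, then $\{g,u\}=\delta_g(u)$ does not depend on $\tilde g$. This is a Poisson bracket on the center.

Let $G$ be the simply connected group with Lie algebra $\g$. Its twisted conjugacy classes are the orbits of the action $h\cdot x=hx\theta(h)^{-1}$.

\begin{theorem}[{\cite[Theorems 1, 2 and \S1.4]{SZ}}]\label{sz}
There is a smooth affine Poisson variety $\mathcal P$ with the following properties.
\begin{enumerate}
\item $\Ui_\zeta$ is a finite module over a central subalgebra $Z_0$. This subalgebra is closed under $\{\,,\}$, and up to a nonzero rescaling of the bracket it is isomorphic to $\C[\mathcal P]$ as a Poisson algebra.
\item There is a morphism $\varphi:\mathcal P\to G$ such that the symplectic leaves of $\mathcal P$ are the connected components of the preimages of the twisted conjugacy classes.
\end{enumerate}
\end{theorem}

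The variety $\mathcal P$ is the homogeneous space $K^\perp\backslash G^*$ of the dual Poisson group. The map $\varphi$ is a Poisson covering of a $G^*$-orbit in $G$, where $G$ carries the twisted Poisson structure $\pi_\theta$. The leaves of $\pi_\theta$ are the components of the intersections of $G^*$-orbits with twisted classes \cite[\S2]{Lu}, which gives (2) in the form stated.

We also use the following standard fact (see \cite{Sp} for the twisted quotient).

\begin{lemma}\label{finite}
Each fiber of the categorical quotient of $G$ by twisted conjugation is a finite union of twisted conjugacy classes.
\end{lemma}

Indeed, identify $G$ with the coset $G\theta\subset G\rtimes\langle\theta\rangle$. A fiber consists of the elements whose semisimple part is $G$-conjugate to a given $s$. The centralizer of $s$ is reductive, so it has finitely many unipotent classes.

\section{Main results}

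\subsection{Main theorem}
Let $\K$ be any field containing $\F$, and let $\chi:Z\to\K$ be a homomorphism of $\F$-algebras. The central reduction of $\Ui$ at $\chi$ is the $\K$-algebra
\[
\Ui_\chi=\K\otimes_Z\Ui .
\]

\begin{theorem}\label{main}
Let $(\g,\kk)$ be any symmetric pair.
\begin{enumerate}
\item $\Ui$ is a free $Z$-module.
\item For every $\chi$, the algebra $\Ui_\chi$ is a domain of Gelfand--Kirillov dimension $\dim\kk-\rk\kk$.
\end{enumerate}
\end{theorem}

\begin{remark}
The basis in (1) is explicit. The $D$ root vectors of $\Ui$ are divided into $m$ blocks, one for each orbit of $\sigma$. The basis consists of the PBW monomials which omit at least one root vector from every block.
\end{remark}

\begin{corollary}
If $\mathfrak p$ is a prime ideal of $Z$, then $\mathfrak p\Ui$ is a completely prime ideal of $\Ui$, and $\mathfrak p\Ui\cap Z=\mathfrak p$.
\end{corollary}

\begin{proof}
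By (1), $\Ui/\mathfrak p\Ui$ is a nonzero free $Z/\mathfrak p$-module. It therefore contains $Z/\mathfrak p$, and it embeds in $\Ui_\chi$, where $\chi$ is the map from $Z$ to the fraction field of $Z/\mathfrak p$. Now apply (2).
\end{proof}

\begin{corollary}
Every $\chi$ is the central character of a simple $\K\otimes\Ui$-module. If $V$ is a nonzero module with central character $\chi$, then $\Ann V$ is generated by the elements $z-\chi(z)$, $z\in Z$, if and only if
\[
\GK\big((\K\otimes\Ui)/\Ann V\big)=\dim\kk-\rk\kk.
\]
\end{corollary}

\begin{proof}
The algebra $\Ui_\chi$ is nonzero, so it has a simple module. It is a domain, so Lemma \ref{gk}(1) applies to each of its nonzero ideals.
\end{proof}

\subsection{Specialization at roots of unity}
Let $Z_1\subset\Ui_\zeta$ be the image of $Z\cap\Ui_{R_0}$. We will deduce Theorem \ref{main}(2) from its counterpart at roots of unity.

\begin{theorem}\label{mainroot}
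For all but finitely many roots of unity $\zeta$ of order prime to $6$, the algebra $\Ui_\zeta$ is free over $Z_1$, and $\Ui_\zeta/\mathfrak m\Ui_\zeta$ is a domain for every maximal ideal $\mathfrak m$ of $Z_1$.
\end{theorem}

\section{The proof}

\subsection{Sketch of proof}
Consider the pair $(\mathfrak{sl}_3,\mathfrak{so}_3)$. Here $\Ui$ has three root vectors $X_1,X_2,X_3$, and its center is generated by one element with leading term $X_1X_2X_3$. The monomials which omit one of the three variables therefore form a basis over the center. Every central reduction degenerates to a quantization of the union of the three coordinate planes.

Suppose that a central reduction has zero divisors. It has no nilpotent elements, so it contains two nonzero ideals, each of which is the annihilator of the other. Their leading terms divide the three planes into two groups. A plane from one group meets a plane from the other in a line, and this forces the quotient by the sum of the two ideals to have dimension one.

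At a root of unity, this quotient would be supported on a Poisson curve inside a cubic surface $x^2+y^2+z^2-xyz=c$. There is no such curve, since the surface consists of one open leaf and finitely many points.

Section \ref{abstract} carries out the combinatorial part of this argument in general. Section \ref{leading} verifies its hypotheses for $\Ui$, and Section \ref{parity} supplies the Poisson geometry.

\subsection{$q$-Monomial algebras}\label{abstract}
Let $R$ be a commutative domain and $L$ a lattice of finite rank. Fix a translation invariant well-order on $\N^D$. Its least element is necessarily $0$.

Let $A$ be an $R$-algebra with elements $X_1,\dots,X_D$ and a group homomorphism $\mu\mapsto K_\mu$ from $L$ to $A^\times$. For $\gamma=(e,\mu)\in\N^D\times L$, let $X^\gamma$ be the product of the $X_k^{e_k}$, taken in a fixed order, followed by $K_\mu$. We call $e$ the exponent of $X^\gamma$. Let $A_{<e}$ be the span of the monomials with exponent smaller than $e$.

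\begin{definition}
$ $
\begin{enumerate}
\item $A$ is a \textbf{$q$-monomial algebra} if the $X^\gamma$ form an $R$-basis and
\[
X^\gamma X^{\gamma'}\in R^\times X^{\gamma+\gamma'}+A_{<e+e'}
\]
for all $\gamma=(e,\mu)$ and $\gamma'=(e',\mu')$.
\item Central elements $z_1,\dots,z_m$ form a \textbf{disjoint system} if
\[
z_j\in X^{(\mathbf 1_j,\mu_j)}+A_{<\mathbf 1_j},
\]
where $\mu_j\in L$ and $\mathbf 1_1,\dots,\mathbf 1_m$ are the indicator vectors of pairwise disjoint nonempty sets $\Omega_1,\dots,\Omega_m\subset\{1,\dots,D\}$.
\item An exponent $e$ is \textbf{standard} if $\supp e$ contains none of the $\Omega_j$. A monomial is standard if its exponent is.
\end{enumerate}
\end{definition}

These properties are preserved by base change to another domain. For the rest of this subsection, $A$ is a $q$-monomial algebra with a disjoint system.

\begin{lemma}\label{free}
The $z_j$ are algebraically independent, and the standard monomials form a basis of $A$ over $R[z_1,\dots,z_m]$. The expansion of a monomial of exponent $e$ in this basis involves only standard monomials of exponent at most $e$.
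\end{lemma}

\begin{proof}
Every $\gamma=(e,\mu)$ can be written uniquely as $\gamma'+\sum_j n_j(\mathbf 1_j,\mu_j)$, with $X^{\gamma'}$ standard and $n\in\N^m$. Namely, $n_j=\min_{k\in\Omega_j}e_k$. Then
\[
z_1^{n_1}\cdots z_m^{n_m}X^{\gamma'}\in R^\times X^\gamma+A_{<e}.
\]
By induction on $e$, these products form an $R$-basis, related to the basis $\{X^\gamma\}$ in a triangular way. The last assertion follows because the exponent of $X^{\gamma'}$ is at most $e$.
\end{proof}

For $\chi\in R^m$ put $A_\chi=A/\sum_j(z_j-\chi_j)A$. By Lemma \ref{free}, the standard monomials form an $R$-basis of $A_\chi$. For nonzero $u\in A_\chi$, let $e(u)$ be the largest exponent in the expansion of $u$ in this basis.

\begin{lemma}\label{reduced}
Suppose that $R$ is a field.
\begin{enumerate}
\item If $u,u'\in A_\chi$ are nonzero and $e(u)+e(u')$ is standard, then $uu'\ne0$.
\item $A_\chi$ has no nonzero nilpotent elements.
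\item Let $S\subset\{1,\dots,D\}$ contain none of the $\Omega_j$. Let $\fc$ be an ideal of $A_\chi$ which has no nonzero element $u$ with $\supp e(u)\subset S$. Then $\GK A_\chi/\fc\ge|S|+\rk L$.
\item If $\GK A\le D+\rk L$, then $\GK A_\chi=D+\rk L-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), lift $u$ and $u'$ to combinations of standard monomials in $A$. The product of the lifts has largest exponent $e(u)+e(u')$. To see that there is no cancellation, fix a group order on $L$, and among the monomials of largest exponent in each factor take the one with largest $\mu$. The monomials of exponent $e(u)+e(u')$ are standard. By Lemma \ref{free}, the remaining terms contribute only smaller exponents in $A_\chi$.

Part (2) follows from (1), since $2e$ is standard whenever $e$ is.

For (3), the monomials $X^{(e,\mu)}$ with $\supp e\subset S$ are standard, and by hypothesis they are linearly independent modulo $\fc$. The number of them that are products of at most $n$ generators is at least a positive constant times $n^{|S|+\rk L}$.

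For (4), the elements $z_j-\chi_j$ form a central regular sequence by Lemma \ref{free}, so Lemma \ref{gk}(1) gives the upper bound. The lower bound is (3) with $\fc=0$ and $|S|=D-m$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{codim}
Suppose that $R$ is a field, $A$ is noetherian, and $\GK A\le D+\rk L$. If $A_\chi$ is not a domain, then it has a proper ideal $\fc$ which is stable under all derivations of $A_\chi$ and satisfies
\[
\GK A_\chi/\fc=\GK A_\chi-1.
\]
\end{proposition}

\begin{proof}
Put $d=\GK A_\chi=D+\rk L-m$. The ring $A_\chi$ has no nonzero nilpotents. Hence $xy=0$ implies $yx=0$, since $(yx)^2=0$. It then implies $xry=0$ for all $r$, since $(xry)^2=0$. So the left and right annihilators of any subset coincide and form an ideal.

Let $u\ne0$ be a zero divisor, and put $\fb=\Ann(u)$ and $\fa=\Ann(\fb)$. Both ideals are nonzero, and $\fb=\Ann(\fa)$. The intersection $\fa\cap\fb$ has square zero, so it is zero. We take $\fc=\fa+\fb$.

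Let $\delta$ be a derivation, and let $x\in\fa$ and $y\in\fb$. Since $xy=0$, we have
\[
\delta(x)y=-x\delta(y)\in\fa\cap\fb=0 .
\]
Thus $\delta(\fa)\subset\Ann(\fb)=\fa$ and $\delta(\fb)\subset\Ann(\fa)=\fb$, so $\fc$ is stable under $\delta$. Moreover $\Ann(\fc)=\fb\cap\fa=0$. By parts (3) and (1) of Lemma \ref{gk},
\begin{equation}\label{upper}
\GK A_\chi/\fc\le d-1 .
\end{equation}

We turn to the opposite inequality. By Lemma \ref{reduced}(1),
\begin{equation}\label{nonstd}
e(x)+e(y)\ \text{ is not standard, for all nonzero }x\in\fa,\ y\in\fb .
\end{equation}
In particular $e(x)\ne e(y)$. It follows that the largest exponent of any nonzero element of $\fc$ is the largest exponent of an element of $\fa$ or of $\fb$.

Call $S\subset\{1,\dots,D\}$ a facet if it is the complement of a set $\{k_1,\dots,k_m\}$ with $k_j\in\Omega_j$. An exponent is standard exactly when its support lies in a facet. Say that a facet $S$ has type $\fa$ if $\supp e(x)\subset S$ for some nonzero $x\in\fa$, and define type $\fb$ in the same way.

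No facet has both types, by \eqref{nonstd}. Every facet has a type, since otherwise Lemma \ref{reduced}(3) would give $\GK A_\chi/\fc\ge d$, contrary to \eqref{upper}. Both types occur, since $\fa$ and $\fb$ are nonzero.

One can pass from any facet to any other by changing one $k_j$ at a time. Hence there are facets $S$ and $S'$ of different types with $|S\cap S'|=D-m-1$. If a nonzero element of $\fc$ had its largest exponent supported in $S\cap S'$, then $S$ and $S'$ would have the same type. So Lemma \ref{reduced}(3) applies to $S\cap S'$. It shows that $\fc$ is proper and that $\GK A_\chi/\fc\ge d-1$.
\end{proof}

\subsection{Leading terms of central elements}\label{leading}
We return to $\Ui$, with $L=P^\theta$. Grade $U$ by setting $\deg F_i=1$ and $\deg E_i=-1$ for $i\in\I_\circ$, and giving all other generators degree $0$. From now on we compare PBW exponents first by this degree and then by the De Concini--Kac order. Products of PBW monomials are homogeneous, so Theorem \ref{dk} remains true for the new order.

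Identify $\N^D=\N^N\times\N^M$ with the set of exponents $(a,b)$ such that $b_k=0$ for $k>M$. The degree is nonnegative on this set, so our order restricts to a translation invariant well-order on $\N^D$.

For $k\le N$, write $F_{\beta_k}$ as a combination of words $F_J$ of weight $-\beta_k$, and let $X_k\in\Ui$ be the same combination of the $B_J$. For $k\le M$ put $X_{N+k}=E_{\beta_k}$. The top degree component of $B_i$ is $F_i$. So if we order the factors as in the PBW basis, then
\begin{equation}\label{top}
X^{(a,b,\mu)}=F^aE^bK_\mu+(\text{terms of smaller degree}).
\end{equation}

\begin{lemma}\label{monomial}
Let $R\subset\F$ be a localization of $R_0$ such that all $X_k$ lie in $U_R$. Then $\Ui_R$ is a $q$-monomial algebra. Its base change to any field has Gelfand--Kirillov dimension at most $\dim\kk$.
\end{lemma}

\begin{proof}
By Theorem \ref{letzter}, the top degree component of a nonzero $u\in\Ui$ lies in $U^-U^{\ge}_\theta$. So the PBW monomials of largest exponent in $u$ have $(a,b)\in\N^D$ and $\mu\in P^\theta$. If $u\in\Ui_R$, then by \eqref{top} we can remove these monomials by subtracting an $R$-combination of the $X^\gamma$. By induction, the $X^\gamma$ span $\Ui_R$. They are independent by \eqref{top}, and the rule for products follows from Theorem \ref{dk}.

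Let $p$ be the projection of $\Ui_R$ to the span of the PBW monomials indexed by $\N^D\times P^\theta$. By \eqref{top} it is unitriangular, hence an isomorphism of $R$-modules. Fix a finite set of generators of $\Ui_R$. The relations of $U$ show that a product of $n$ of them involves only PBW monomials in which $\hgt|a|$, $\hgt|b|$ and the norm of $\mu$ are $O(n)$. So $p$ maps all such products into the span of $O(n^{\dim\kk})$ monomials. This bound persists after base change.
\end{proof}

By Theorem \ref{dk}, there is an integer valued skew-symmetric form $\langle\,,\rangle$ on $\mathbb Z^D\times P^\theta$ such that
\begin{equation}\label{form}
X^\gamma X^{\gamma'}\equiv q^{\langle\gamma,\gamma'\rangle}X^{\gamma'}X^\gamma
\end{equation}
modulo terms of smaller exponent. We need to know its kernel. The following computation is of the kind made in \cite[\S10]{DP}.

\begin{lemma}\label{reflect}
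Let $r\le N$ and $w=s_{i_1}\cdots s_{i_r}$. Suppose that $a\in\N^r$ and $\eta\in P\otimes\mathbb Q$ satisfy
\[
\Big(\sum_{l>k}a_l\beta_l-\sum_{l<k}a_l\beta_l-\eta,\ \beta_k\Big)=0\qquad(1\le k\le r).
\]
Put $\lambda=\frac12(|a|-\eta)$. Then $a_k=(\lambda,\alpha_{i_k}^\vee)$ for all $k$, and
\[
|a|=\lambda-w\lambda,\qquad \eta=-\lambda-w\lambda .
\]
\end{lemma}

\begin{proof}
Put $\lambda_k=\lambda-\sum_{l\le k}a_l\beta_l$. The hypothesis says that $(\lambda_{k-1}+\lambda_k,\beta_k)=0$. Since $\lambda_k=\lambda_{k-1}-a_k\beta_k$, this means that $a_k=(\lambda_{k-1},\beta_k^\vee)$ and $\lambda_k=s_{\beta_k}\lambda_{k-1}$. By induction $\lambda_k=s_{i_1}\cdots s_{i_k}\lambda$. This gives the formula for $a_k$, and the case $k=r$ gives the other two.
\end{proof}

For a weight $\lambda$, let $\lambda^\dagger=\tau\lambda$ if $\epsilon'=\epsilon$, and $\lambda^\dagger=\lambda$ otherwise. For $\lambda\in P^+_\sigma$ define $\gamma_\lambda=(a,b,\mu)$ by
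\[
a_k=(\lambda,\alpha_{i_k}^\vee)\ \ (k\le N),\qquad b_k=(\lambda^\dagger,\alpha_{i_k}^\vee)\ \ (k\le M),\qquad \mu=\epsilon(\tau_0\lambda-\lambda).
\]
The map $\lambda\mapsto\gamma_\lambda$ is additive. Every $i\in\I$ occurs in the reduced word, so $a$ determines $\lambda$.

\begin{lemma}\label{kernel}
If $\gamma=(a,b,\mu)\in\N^D\times P^\theta$ lies in the kernel of $\langle\,,\rangle$, then $\gamma=\gamma_\lambda$ for some $\lambda\in P^+_\sigma$, and $\hgt|a|=2\hgt\lambda$.
\end{lemma}

\begin{proof}
Write $v=v_\bullet+v_\perp$ for the orthogonal decomposition of a vector with respect to the span of the $\alpha_j$, $j\in\I_\bullet$. The involution $\theta$ acts as $1$ on the first summand and as $-\tau$ on the second.

Commutation with the $F_{\beta_k}$ is the hypothesis of Lemma \ref{reflect} for $a$, with $r=N$ and $\eta=\epsilon\mu$. So $\lambda=\frac12(|a|-\epsilon\mu)$ lies in $P^+$, and
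\[
a_k=(\lambda,\alpha_{i_k}^\vee),\qquad |a|=\lambda+\tau_0\lambda,\qquad \epsilon\mu=\tau_0\lambda-\lambda .
\]
In particular $\hgt|a|=2\hgt\lambda$.

Commutation with $E_{\beta_1},\dots,E_{\beta_M}$ is the same hypothesis for $b$, with $r=M$ and $\eta=-\epsilon'\mu_\bullet$. So $\lambda'=\frac12(|b|+\epsilon'\mu_\bullet)$ satisfies
\[
b_k=(\lambda',\alpha_{i_k}^\vee),\qquad |b|=\lambda'+\tau\lambda',\qquad \epsilon'\mu_\bullet=\lambda'-\tau\lambda' .
\]

Commutation with the $K_\nu$ says that $|a|-|b|$ is orthogonal to $P^\theta$. This means that $|a|_\bullet=|b|$ and that $\tau$ fixes $|a|_\perp$. Since $\tau$ fixes $|b|$, it fixes $|a|$. Similarly $\tau\mu_\perp=-\mu_\perp$ because $\mu\in P^\theta$, and $\tau\mu_\bullet=-\mu_\bullet$ by the last display. Therefore
\[
\tau\lambda=\tfrac12(|a|+\epsilon\mu)=\tau_0\lambda .
\]
Finally $\lambda'=\frac12(|a|+\epsilon'\mu)_\bullet=(\lambda^\dagger)_\bullet$, which gives the formula for $b$.
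\end{proof}

\begin{proposition}\label{center}
There is a disjoint system $z_1,\dots,z_m$ in $\Ui$ such that $z_j$ equals $X^{\gamma_{\varpi_j}}$ plus terms of smaller exponent. Moreover $Z=\F[z_1,\dots,z_m]$.
\end{proposition}

\begin{proof}
Let $z\in Z$ be nonzero. Compare the terms of largest exponent in $zX^{\gamma'}$ and $X^{\gamma'}z$, using \eqref{form}. Since $q$ is not a root of unity, each monomial $X^\gamma$ of largest exponent in $z$ has $\gamma$ in the kernel of the form. By Lemma \ref{kernel}, and since $a$ determines $\lambda$, there is only one such monomial. It is $X^{\gamma_{\lambda(z)}}$ for some $\lambda(z)\in P^+_\sigma$.

We claim that every element of $P^+_\sigma$ is of the form $\lambda(z)$. Let $U_{\le n}$ be the span of the PBW monomials with $\hgt|a|\le n$. It is stable under $\ad(U^0U^+)$. If $F_J$ has weight $-\alpha$, then $\ad(F_J)K_{-2\lambda}$ is an element of $U^-U^0$ of weight $-\alpha$. By Theorem \ref{jl} it vanishes unless $\alpha\le\lambda-w_0\lambda$. Since $U=U^0U^+U^-$, we conclude that
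\[
\ad(U)K_{-2\lambda}\subset U_{\le 2\hgt\lambda}.
\]

Fix $h\ge0$ and consider the finite set $\Lambda_h=\{\lambda\in P^+_\sigma:\hgt\lambda\le h\}$. By Theorems \ref{jl} and \ref{kl}, the $d_\lambda$ with $\lambda\in\Lambda_h$ span a subspace of $Z\cap U_{\le2h}$ of dimension $|\Lambda_h|$. By Gaussian elimination, $\lambda(z)$ takes $|\Lambda_h|$ distinct values on this subspace. By the height formula in Lemma \ref{kernel}, all of these values lie in $\Lambda_h$. So they exhaust $\Lambda_h$, and the claim follows.

Choose $z_j$ with $\lambda(z_j)=\varpi_j$ and leading coefficient $1$. The $\varpi_j$ are sums of disjoint nonempty sets of fundamental weights, and so are the $\varpi_j^\dagger$. Hence the exponents of the $X^{\gamma_{\varpi_j}}$ are indicator vectors of disjoint nonempty sets, and the $z_j$ form a disjoint system.

Finally, if $\lambda(z)=\sum n_j\varpi_j$, then subtracting a multiple of $\prod z_j^{n_j}$ lowers the largest exponent of $z$. By induction, $z\in\F[z_1,\dots,z_m]$.
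\end{proof}

\subsection{Parity}\label{parity}
Fix $R=R_0[1/f]$, with $0\neq f\in\C[t]$, such that all $X_k$ and $z_j$ lie in $U_R$. The induction at the end of the last proof shows that $Z\cap\Ui_R=R[z_1,\dots,z_m]$.

Call a root of unity $\zeta\ne1$ \textbf{admissible} if its order is prime to $6$ and $f(\zeta)\ne0$. In this subsection $\zeta$ is admissible and
\[
A=\Ui_\zeta=\Ui_R/(t-\zeta).
\]
This is a $q$-monomial algebra over $\C$. The images of the $z_j$ form a disjoint system, and they generate $Z_1$. They lift to central elements, so $\delta_g(z_j)=0$ for all $g\in Z_0$.

\begin{lemma}\label{casimir}
If $c$ is a central element of $A$ and $\{g,c\}=0$ for all $g\in Z_0$, then $c\in Z_1$.
\end{lemma}

\begin{proof}
Order $\N^D\times P^\theta$ first by exponent and then by a group order on $P^\theta$. For nonzero $u\in A$, let $\nu(u)$ be the largest $\gamma$ such that $X^\gamma$ occurs in $u$. Then $\nu(uu')=\nu(u)+\nu(u')$.

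The vectors $\nu(g)$, $0\ne g\in Z_0$, span $(\mathbb Z^D\times P^\theta)\otimes\mathbb Q$. Indeed, each $X^\gamma$ satisfies a monic equation over $Z_0$, and two of the nonzero terms of this equation must have the same value of $\nu$. So a nonzero multiple of $\gamma$ is a difference of two such vectors.

Let $c\ne0$ be as in the statement, and let $0\ne g\in Z_0$. Lift $g$ and $c$ to $\Ui_R$ with constant coefficients in the basis $\{X^\gamma\}$. By \eqref{form}, the coefficient of $X^{\nu(g)+\nu(c)}$ in $[\tilde g,\tilde c]$ is a unit times
\[
t^{2\langle\nu(g),\nu(c)\rangle}-1 .
\]
Since $\{g,c\}=0$, this coefficient is divisible by $(t-\zeta)^2$. But $t^{n}-1$ has only simple zeros when $n\ne0$. Hence $\langle\nu(g),\nu(c)\rangle=0$.

Thus $\nu(c)$ lies in the kernel of the form. By Lemma \ref{kernel}, $\nu(c)=\gamma_\lambda$ for some $\lambda=\sum n_j\varpi_j$. Subtract from $c$ the multiple of $\prod z_j^{n_j}$ which cancels this term. The difference again satisfies the hypothesis. If it is nonzero, its value of $\nu$ is some $\gamma_{\lambda'}<\gamma_\lambda$. Since the exponent determines the weight, the exponent has strictly decreased. The lemma follows by induction.
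\end{proof}

\begin{proposition}\label{even}
Let $\chi\in\C^m$, and let $\fc$ be a proper ideal of $A_\chi$ which is stable under all derivations. Then $\GK A_\chi/\fc$ is an even integer.
\end{proposition}

\begin{proof}
Let $\mathfrak j$ be the kernel of the map $Z_0\to A_\chi/\fc$, and let $Y\subset\mathcal P$ be its zero set. The algebra $A_\chi/\fc$ is finite over $Z_0/\mathfrak j$. By Lemma \ref{gk}(2), its dimension is $\dim Y$.

For $g\in Z_0$, the derivation $\delta_g$ kills the $z_j$. It therefore descends to $A_\chi$, where it preserves $\fc$. Hence $\mathfrak j$ is a Poisson ideal. Its zero set $Y$ is preserved by Hamiltonian flows, so it is a union of symplectic leaves (cf.\ \cite[\S3]{BG}).

Let $\psi\in\C[G]$ be invariant under twisted conjugation. By Theorem \ref{sz}(2), the function $\psi\circ\varphi\in Z_0$ is constant on leaves, so it Poisson commutes with $Z_0$. By Lemma \ref{casimir} it lies in $Z_1$, and so its image in $A_\chi$ is a scalar. Thus $\psi\circ\varphi$ is constant on $Y$.

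It follows that $\varphi(Y)$ lies in one fiber of the twisted quotient. By Lemma \ref{finite} and Theorem \ref{sz}(2), $Y$ is a union of finitely many leaves, each of which is a locally closed subvariety. Leaves have even dimension, so $\dim Y$ is even.
\end{proof}

\subsection{Proof of main theorem}
We begin with Theorem \ref{mainroot}. Let $\zeta$ be admissible and put $A=\Ui_\zeta$. It is free over $Z_1$ by Lemma \ref{free}. It is noetherian by Theorem \ref{sz}(1), and $\GK A\le D+\rk P^\theta$ by Lemma \ref{monomial}. So Proposition \ref{codim} applies.

Suppose that some $A_\chi$ is not a domain, and let $\fc$ be the ideal provided by that proposition. By Proposition \ref{even}, applied to $0$ and to $\fc$, both $\GK A_\chi$ and $\GK A_\chi-1$ are even. This is absurd, and Theorem \ref{mainroot} follows.

We turn to Theorem \ref{main}. Part (1) follows from Lemma \ref{monomial}, Proposition \ref{center} and Lemma \ref{free}. The dimension formula in (2) follows from Lemmas \ref{monomial} and \ref{reduced}(4).

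It remains to exclude zero divisors. Suppose that $uu'=0$ for some nonzero $u,u'\in\Ui_\chi$, and expand $u$ and $u'$ in standard monomials. Let $R'\subset\K$ be the $R$-subalgebra generated by the elements $\chi_j=\chi(z_j)$, the nonzero coefficients of $u$ and $u'$, and the inverses of these coefficients. By Lemma \ref{free}, the algebra
\[
A'=(R'\otimes_R\Ui_R)\big/(z_1-\chi_1,\dots,z_m-\chi_m)
\]
is free over $R'$ on the standard monomials. It is therefore a subring of $\Ui_\chi$, and it contains $u$ and $u'$.

The inclusion $R\subset R'$ of finitely generated $\C$-domains defines a dominant morphism to an open subset of the $t$-line. Its image omits only finitely many points, so it contains an admissible $\zeta$. Hence there is a $\C$-algebra homomorphism $R'\to\C$ sending $t$ to $\zeta$.

The base change $\C\otimes_{R'}A'$ is the quotient of $\Ui_\zeta$ by a maximal ideal of $Z_1$. The images of $u$ and $u'$ in it are nonzero, because their nonzero coefficients are units of $R'$. Their product is zero, which contradicts what we have just proved for admissible $\zeta$. Thus $\Ui_\chi$ is a domain, and Theorem \ref{main} is proved. \qed

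\end{document}
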